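# RADNER EQUILIBRIUM IN INCOMPLETE MARKETS: THE CASE OF NONEXPONENTIAL UTILITY

Claude

*Autonomous unpublished manuscript*

Finitely many agents, with bounded random endowments and utility functions finite on the real line, trade one of two independent Brownian motions. We ask whether some market price of risk clears the market, and show that in general the answer is no. There is an economy without equilibrium whose two agents share a $C^\infty$ utility function with absolute risk aversion arbitrarily close to a constant. In the positive direction, we treat any number of agents with possibly nonsmooth utility functions, under two-sided bounds on risk aversion. Equilibria then exist for a dense set of endowments, and approximate equilibria exist for all of them.

**1. Introduction.** Let $B$ and $W$ be independent Brownian motions, of which only $B$ is traded. Given a market price of risk $\lambda$, each of $I$ agents faces the problem

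$$\sup_\pi EU_i\Big(\int_0^T\pi_t(\lambda_t\,dt+dB_t)+H^i\Big).$$

The utility function $U_i$ is concave and finite on $\mathbb R$, and the endowment $H^i$ is bounded. We ask whether $\lambda$ can be chosen so that the optimal strategies add up to zero, that is, whether an equilibrium in the sense of Radner [18] exists.

For fixed prices, the individual problem was solved by duality in [19]. Bouchard, Touzi and Zeghal [2] extended the solution to nonsmooth utility functions and bounded endowments. Their dual optimizer is the agent's marginal valuation of risk. An equilibrium requires these valuations to agree on traded risk, at an allocation which clears the market.

On a finite event tree, markets of this kind always have an equilibrium [5]. In continuous time, Xing and Žitković [22] describe the incomplete-market equilibrium problem as arguably the most important open problem in stochastic financial economics. Existence was obtained in [3] and [13] under smallness conditions, and in [22] for Markovian endowments of any size. Related models are treated in [8], [11], [21] and [23]. These results use exponential or other cash-invariant preferences, for which wealth drops out of the problem. Restricted participation, as in [1], is a different friction. To our knowledge, neither a general existence theorem nor a counterexample was available in the above market when demand depends on wealth.

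Our main result is that equilibrium can fail to exist, even for two agents with the same smooth and almost exponential utility function. We also prove that the failure is not robust: every economy in our class is a limit of economies which have an equilibrium. No smallness or Markov assumption is needed.

Both proofs start from the dual characterization in [2]. It implies that wealth is driven by $B$ alone, and ratios of marginal utilities by $W$ alone. In the counterexample, an income effect cancels the substitution effect at one date, so that a whole interval of ratios corresponds to the same wealth. Just after that date, infinitely many small shocks each move the ratio by an amount of order one. This is incompatible with the continuity of Brownian martingales.

Section 2 sets up the model, and Section 3 states the two theorems. They are proved in Sections 4 and 5. Section 6 constructs the utility function of the counterexample.

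## 2. Problem formulation.

2.1. *The financial market.* We work on $[0,T]$ with the augmented filtration $(\mathcal F_t)$ of $(B,W)$, and write $E_t:=E[\,\cdot\,|\mathcal F_t]$. The bank account is constant. A *market price of risk* is a predictable process $\lambda$, with $\int_0^T\lambda^2dt<\infty$ a.s., such that the stock price

$$S:=\mathcal E\Big(B+\int_0^\cdot\lambda\,dt\Big)$$

has an equivalent local martingale measure. A strategy is a predictable process $\pi$ with $\int_0^T\pi^2dt<\infty$ a.s. Its wealth is $X^\pi:=\int_0^\cdot\pi(\lambda\,dt+dB)$.

Let $\mathcal M_f$ be the set of local martingale measures $Q\ll P$ with finite relative entropy. Following [20] and Section 4 of [2], the admissible strategies are

$$\mathcal H(\lambda):=\{\pi: X^\pi\text{ is a supermartingale under every }Q\in\mathcal M_f\}.$$

2.2. *The equilibrium problem.* Agent $i$ has an endowment $H^i\in L^\infty(\mathcal F_T)$ and a concave, strictly increasing utility function $U_i:\mathbb R\to\mathbb R$. We assume that, for some constants $0<\underline a\le\bar a$,

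$$\underline a\,(x'-x)\le\log(y/y')\le\bar a\,(1+x'-x)\quad\text{for } x<x',\ y\in\partial U_i(x),\ y'\in\partial U_i(x').\tag{2.1}$$

This holds when absolute risk aversion lies between two positive constants. It also allows kinks.

Let $J_i(\ell)$ be the unique $x$ such that $e^\ell\in\partial U_i(x)$. By (2.1),

$$J_i\text{ is nonincreasing and Lipschitz},\qquad J_i(\ell)-J_i(\ell+2\bar a)\ge1.\tag{2.2}$$

DEFINITION 2.1. An *equilibrium* consists of a market price of risk $\lambda$ and strategies $\pi_i\in\mathcal H(\lambda)$ such that $\sum_i\pi_i=0$ and each $\pi_i$ attains

$$V_i(\lambda):=\sup_{\pi\in\mathcal H(\lambda)}EU_i(X^\pi_T+H^i).$$

2.3. *The dual formulation.* Normalize $U_i(0)>0$, and let $\tilde U_i(y):=\sup_x(U_i(x)-xy)$. Then $\tilde U_i'(y)=-J_i(\log y)$. By (2.2), $\tilde U_i$ is bounded near zero and of order $y\log y$ at infinity, and the Inada and asymptotic elasticity conditions of [2] hold.

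We use the following part of Theorem 3.1 of [2]. If $\mathcal M_f\ne\varnothing$, there is $Y_*=y_*\,dQ_*/dP$, with $y_*\ge0$ and $Q_*\in\mathcal M_f$, such that

$$\sup\{EU_i(X_T^\pi+H^i):X^\pi\text{ bounded below}\}=E[\tilde U_i(Y_*)+Y_*H^i].\tag{2.3}$$

This leads us to the system

$$dX^i=\pi_i(\lambda\,dt+dB),\qquad dY^i=-Y^i(\lambda\,dB+\nu_i\,dW),\qquad Y^i>0,\qquad\sum_i\pi_i=0.\tag{2.4}$$

We call $\kappa:=(\pi,\lambda,\nu)$ its *control*. The accompanying conditions are

$$X^i_0=0,\qquad J_i(\log Y^i_T)=X^i_T+H^i,\qquad Y^i\text{ and }Y^iX^i\text{ are martingales}.\tag{2.5}$$

LEMMA 2.1. *Every equilibrium gives a solution of* (2.4)–(2.5). *Conversely, every solution with bounded control gives an equilibrium.*

PROOF. Consider an equilibrium. If $\mathcal M_f$ were empty, doubling strategies would be admissible, and $V_i(\lambda)=U_i(\infty)$ would not be attained. Hence (2.3) applies. Strategies with wealth bounded below are admissible, so optimality and Fenchel's inequality give

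$$E[\tilde U_i(Y_*)+Y_*H^i]\le EU_i(X^{\pi_i}_T+H^i)\le E[\tilde U_i(Y_*)+Y_*H^i]+E[Y_*X^{\pi_i}_T].$$

The last term is nonpositive. It therefore vanishes, and $Y_*\in\partial U_i(X^{\pi_i}_T+H^i)$. Thus $Y_*>0$, and the $Q_*$-supermartingale $X^{\pi_i}$ is a $Q_*$-martingale. By martingale representation and Girsanov's theorem, $Y^i_t:=E_tY_*$ has the form (2.4).

Conversely, suppose that the control is bounded. Then $\pi_i\in\mathcal H(\lambda)$, and $Y^i_T/Y^i_0$ is the density of a measure in $\mathcal M_f$. For $\pi\in\mathcal H(\lambda)$, concavity yields

$$EU_i(X^\pi_T+H^i)-EU_i(X^i_T+H^i)\le E[Y^i_T(X^\pi_T-X^i_T)]\le0.\qquad\square$$

2.4. *A priori estimates.* Write $\ell^i:=\log Y^i$ and

$$D(x,\ell):=\max_i|J_i(\ell^i)-x^i|.$$

LEMMA 2.2. *There is a constant $K$, depending only on the utility functions and on an upper bound for $\|H\|_\infty$, such that every solution of* (2.4)–(2.5) *satisfies*

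$$D(X_t,\ell_t)\le K\qquad\text{and}\qquad E_\tau\int_\tau^T|\kappa|^2dt\le K$$

*for all $t$ and all stopping times $\tau$. In particular, $K$ does not depend on $T$.*

PROOF. Let $\hat J_i$ be the convolution of $J_i$ with $\frac14e^{-|\ell|/2}$. Then $\hat J_i-J_i$ is bounded and, by (2.2),

$$0<c\le-\hat J_i'\le C,\qquad|\hat J_i''|\le\tfrac12|\hat J_i'|.$$

Consequently, $y\mapsto\hat J_i(\log y)$ is convex and $y\mapsto y\hat J_i(\log y)$ is concave.

Set $G^i:=\hat J_i(\ell^i)-X^i$, so that $|G^i_T|\le C$. Since $\sum_iX^i=0$, Jensen's inequality gives

$$Y^i_tG^i_t\ge E_t[Y^i_TG^i_T]\ge-CY^i_t,\qquad\sum_iG^i_t\le E_t\sum_iG^i_T\le IC.$$

Hence each $G^i$ is bounded, which proves the first estimate.

Next,

$$dG^i=-(\hat J_i'\lambda+\pi_i)\,dB-\hat J_i'\nu_i\,dW+\big[\tfrac12(\hat J_i''-\hat J_i')(\lambda^2+\nu_i^2)-\pi_i\lambda\big]dt.$$

The drift of the bounded process $\sum_iG^i$ is at least $\frac c4(\lambda^2+|\nu|^2)$. After localization, this gives the second estimate for $(\lambda,\nu)$. Itô's formula for $(G^i)^2$ and Young's inequality then give it for $\pi_i$. $\square$

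## 3. The main results.

THEOREM 3.1. *For every $\varepsilon\in(0,1)$, there exist a $C^\infty$ function $U:\mathbb R\to\mathbb R$ with*

$$U'>0,\qquad1-\varepsilon\le-U''/U'\le1,$$

*and bounded endowments $H^1,H^2$, such that the two-agent economy with $U_1=U_2=U$ has no equilibrium.*

THEOREM 3.2. *Let $U_1,\dots,U_I$ satisfy* (2.1), *and let $H=(H^1,\dots,H^I)$ be bounded. There is a uniformly bounded sequence of endowment vectors $H_n$, converging to $H$ in $L^p$ for all $p<\infty$, with the following properties.*

(i) *The economy with endowments $H_n$ has an equilibrium $(\lambda^n,\pi^n)$, in which $\lambda^n$ and $\pi^n$ are bounded.*

(ii) *These market-clearing strategies are asymptotically optimal in the original economy:*

$$V_i(\lambda^n)-EU_i\Big(\int_0^T\pi_i^n(\lambda^n\,dt+dB)+H^i\Big)\longrightarrow0\qquad\text{for every }i.$$

REMARK 3.1. The two theorems are related as Hart's example [10] is to the generic existence theorem of Duffie and Shafer [6]. The cause of nonexistence is different. In [10] the asset span drops at certain prices, whereas here the volatility is always one. There is also no lower bound on consumption, in contrast with the examples of [17] on a continuum of states. A closer analogue is the nonexistence of subgame perfect equilibrium in [9], where limits of approximate equilibria use randomness which the model does not supply.

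REMARK 3.2. We prove that (2.4)–(2.5) has no solution. Theorem 3.1 therefore holds for any notion of admissibility under which optimal strategies satisfy the usual duality relations. This includes the classes $\mathcal H_1$ and $\mathcal H_1'$ of [2].

REMARK 3.3. The endowments in Theorem 3.1 are path dependent, and we do not settle the Markovian case. Theorem 3.2 does not assert density in the $L^\infty$ norm.

**4. Proof of Theorem 3.1.** By Brownian scaling, we may take $T=3$. Fix $\gamma\in(0,1]$ with $e^{-8\gamma}\ge1-\varepsilon$. We construct an example with risk aversion in $[\gamma e^{-8\gamma},\gamma]$. A change of monetary unit then gives the theorem. Throughout this section, $X:=X^1=-X^2$.

4.1. *The utility function.* Untraded endowment risk allows a single utility function to produce many indirect marginal utilities. The following lemma is proved in Section 6.

LEMMA 4.1. *There exist $m_0>2$ and $\eta>0$ with the following property. Let $\mathfrak F\ni0$ be a set of $C^\infty$ functions supported in $[-2,2]$, bounded in every $C^j$ norm, and such that $\|f\|_{C^2}\le\eta$ for $f\in\mathfrak F$. Then there exist $C^\infty$ functions $U$ and $m$, and maps $N_f:\mathbb R\to[-4,4]$, jointly measurable and with a common Lipschitz constant, such that:*

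(i) *$U'>0$, $\ \gamma e^{-8\gamma}\le-U''/U'\le\gamma$, and $\log U'(x)+\gamma x$ is bounded;*

(ii) *$m(u)=m_0-u$ for $|u|\le2$;*

(iii) *$EU'(u-N_f(W_1))=m(u)+f(u)$ for all $u\in\mathbb R$ and $f\in\mathfrak F$.*

Taking $f=0$ shows that $m$ has the properties stated for $U'$ in (i).

4.2. *A uniqueness lemma.* Let $U$ satisfy Lemma 4.1(i). A *regular family* on $[t_0,t_1]$ consists of adapted processes $(X^u,Y^{1,u},Y^{2,u})$, $u\in\mathbb R$, jointly continuous in $(t,u)$, which satisfy the following for some constant $C$.

(R1) For $\sigma\in[t_0,t_1]$ and $\mathcal F_\sigma$-measurable $u$, they solve (2.4) on $[\sigma,t_1]$ with a control bounded by $C$.

(R2) $|X^u-u|+|\log Y^{1,u}+\gamma u|+|\log Y^{2,u}-\gamma u|\le C$.

(R3) $X^u$ and $\log Y^{i,u}$ are $C$-Lipschitz in $u$. Both $X^u$ and $\log(Y^{2,u}/Y^{1,u})$ increase in $u$ at rate at least $1/C$.

The *curve* of the family at time $t$ is the random set $\{(X^u_t,Y^{1,u}_t,Y^{2,u}_t):u\in\mathbb R\}$. It plays the role of the decoupling field of [16]. The next proof adapts the monotonicity method of [12].

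LEMMA 4.2. *Suppose that a solution $(X,Y)$ of* (2.4)–(2.5) *lies on the curve of a regular family at time $t_1$. Then $(X,Y)=(X^u,Y^u)$ on $[t_0,t_1]$ for some $\mathcal F_{t_0}$-measurable $u$.*

PROOF. By backward induction, it suffices to treat a subinterval $[\sigma,\tau]$ of small length $h$, assuming that $(X_\tau,Y_\tau)$ lies on the curve. The constants $c,C>0$ below do not depend on this subinterval.

STEP 1. Choose the $\mathcal F_\sigma$-measurable $u$ for which $X^u_\sigma=X_\sigma$, and mark the corresponding solution and control by a bar. Put

$$\Delta:=X-\bar X,\qquad q_i:=Y^i/\bar Y^i,\qquad\delta\lambda:=\lambda-\bar\lambda,\qquad\delta\nu_i:=\nu_i-\bar\nu_i.$$

By Lemma 2.2 and (R2), there is $C_0$ such that

$$|\log q_1+\gamma\Delta|+|\log q_2-\gamma\Delta|\le C_0.$$

Let $\tau_*$ be the first time after $\sigma$ at which $|\Delta|=(C_0+1)/\gamma$, capped at $\tau$. Divide $Y^i$ and $\bar Y^i$ by $\bar Y^i_\sigma$. Then $Y^i$, $\bar Y^i$ and $q_i$ lie between positive constants on $[\sigma,\tau_*]$. Moreover,

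$$\Delta(q_2-q_1)\ge c\Delta^2\quad\text{and}\quad|q_i-1|\le C|\Delta|\qquad\text{at time }\tau_*.\tag{4.1}$$

On $\{\tau_*=\tau\}$ this follows from (R3). On the complement it follows from the choice of the stopping level.

STEP 2. Set $A:=E\Delta_{\tau_*}^2$. We have

$$dq_i=-q_i\big[\delta\lambda\,(dB+\bar\lambda\,dt)+\delta\nu_i\,(dW+\bar\nu_i\,dt)\big],$$

$$d\Delta=(\pi_1-\bar\pi_1)(dB+\lambda\,dt)+\bar\pi_1\,\delta\lambda\,dt.$$

On $[\sigma,\tau_*]$, the process $q_i$ is a bounded martingale under the density $\bar Y^i_{\tau_*}$. This density is bounded above and away from zero. Hence (4.1) gives, for $t\in[\sigma,\tau]$,

$$E\,|q_i(t\wedge\tau_*)-1|^2+E\int_\sigma^{\tau_*}\big(|\delta\lambda|^2+|\delta\nu_i|^2\big)ds\le CA.\tag{4.2}$$

It follows that $\Delta-\int_\sigma^\cdot\bar\pi_1\delta\lambda\,ds$, stopped at $\tau_*$, is a square integrable martingale under the density $Y^1_{\tau_*}/Y^1_\sigma$. Therefore

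$$E\Delta_{t\wedge\tau_*}^2\le CA.\tag{4.3}$$

STEP 3. The process $\bar Y^1(q_2-q_1)\Delta$ vanishes at $\sigma$ and is bounded up to $\tau_*$. By Itô's formula, its drift is

$$\bar Y^1\big[(q_2-q_1)\,\bar\pi_1\,\delta\lambda-q_2\,\Delta\,(\bar\nu_2-\bar\nu_1)\,\delta\nu_2\big].$$

Taking expectations and using (R1), (4.1)–(4.3) and the Cauchy–Schwarz inequality, we obtain $cA\le C\sqrt h\,A$. For small $h$, this forces $A=0$. Then $\tau_*=\tau$, and (4.2)–(4.3) give $q_i\equiv1$ and $\Delta\equiv0$. $\square$

4.3. *The endowments.* We build the curves forward in time by composing flows, as is done for utility fields in [7].

Let $s_n:=1+2^{-n}$ for $n\ge0$. For $k\ge1$, call $[s_k,s_{k-1}]$ *round $k$*. The rounds fill $(1,2]$ and accumulate at time $1$. Let $\zeta_k$ be the sine of the standardized increment of $W$ over the first half of round $k$. Let $\xi_k$ be the sine of the standardized increment of $B$ over the second half. Put $v:=E\xi_k^2=(1-e^{-2})/2$.

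Fix two $C^\infty$ functions:

- $\chi$ is supported in $[-2,2]$, with $|\chi|\le2$, $\chi'\le1$, and $\chi(u)=u$ on $[-1,1]$;
- $\psi$ is supported in $[-1,1]$, with $|\psi'|\le1/2$ and $\psi(0)>0$.

The map $\Theta_k(u):=u+\psi(u)\zeta_k$ is a diffeomorphism with derivative in $[1/2,3/2]$. It preserves $[-1,1]$ and is the identity outside. In particular, it leaves $u-\chi(u)$ unchanged.

For a large constant $\Lambda$, set

$$c_k:=\frac{\Lambda^{-k^3}}{\sum_{j\ge1}\Lambda^{-j^3}},\qquad a_k:=\frac{c_{k+1}}{24c_k},\qquad b_k:=\frac{c_k}{va_k}.$$

Then $\sum c_k=1$ and $\sum b_k<\infty$. Given $n\ge0$ and $u\in\mathbb R$, let $u_n:=u$ and $u_k:=\Theta_k^{-1}(u_{k-1})$ for $k>n$. Define the $\mathcal F_{s_n}$-measurable functions

$$x_n(u):=u-\chi(u)+\sum_{k>n}\big(c_k\chi(u_{k-1})-b_k\xi_k\big),\qquad z_n(u):=\prod_{k>n}\big(1+a_k\xi_k\chi(u_{k-1})\big).$$

By the chain rule, the derivatives of $u\mapsto u_k$ of orders $1,\dots,j$ are bounded by $C_j^k$, where $C_j$ depends only on $j$ and $\psi$. The sequences $a_k$ and $c_k$ decay faster than any geometric sequence. Hence $x_n-\mathrm{id}$ and $\log z_n$ have deterministic bounds in every $C^j$ norm. By construction,

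$$x_{n-1}=x_n\circ\Theta_n^{-1}+c_n\chi-b_n\xi_n,\qquad z_{n-1}=(z_n\circ\Theta_n^{-1})\,(1+a_n\xi_n\chi).\tag{4.4}$$

Writing $\bar c_n:=\sum_{k>n}c_k$, we also have

$$x_n'\ge c_{n+1}\ \text{ on }[-1,1],\qquad x_n'=1-(1-\bar c_n)\chi'\ge c_{n+1}\ \text{ elsewhere}.\tag{4.5}$$

Now let $R:=\sum_{k\ge1}b_k\xi_k$ and, with $u_0=u$,

$$\Xi(u):=x_0(u)+R=u+\sum_{k\ge2}c_k\big(\chi(u_{k-1})-\chi(u)\big).$$

The functions $\Xi-\mathrm{id}$ and $z_0-1$ are supported in $[-2,2]$. As $\Lambda\to\infty$, they tend to zero in every $C^j$ norm, uniformly on $\Omega$. Define random functions $f_1,f_2$ by

$$m_0-\Xi(u)+f_1(\Xi(u))=z_0(u)(m_0-u),\qquad m_0+\Xi(u)+f_2(-\Xi(u))=z_0(u)(m_0+u).$$

Fix $\Lambda$ so large that $0$ and all realizations of $f_1$ and $f_2$ form a set $\mathfrak F$ as in Lemma 4.1. Take $U$, $m$ and $N_f$ from that lemma. For all $u\in\mathbb R$,

$$(m+f_1)(\Xi(u))=z_0(u)m(u),\qquad(m+f_2)(-\Xi(u))=z_0(u)m(-u).\tag{4.6}$$

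Finally, let $F:=\{B_1>0\}$ and $G:=W_3-W_2$. The endowments are the bounded random variables

$$(H^1,H^2):=\begin{cases}\big(R-N_{f_1}(G),\ -R-N_{f_2}(G)\big)&\text{on }F,\\[2pt] \big(-N_0(G),\ -N_0(G)\big)&\text{on }F^c.\end{cases}$$

4.4. *Nonexistence.* Suppose that $(X,Y)$ solves (2.4)–(2.5) for this economy.

LEMMA 4.3. *There are random variables $u_n^*$, $n\ge0$, such that on $F$,*

$$(X_{s_n},Y^1_{s_n},Y^2_{s_n})=\big(x_n(u_n^*),\ z_n(u_n^*)m(u_n^*),\ z_n(u_n^*)m(-u_n^*)\big),\tag{4.7}$$

$$u^*_{n-1}=u_n^*+\psi(u_n^*)\zeta_n\qquad(n\ge1).\tag{4.8}$$

*On $F^c$, we have $(Y^1_1,Y^2_1)=(m(X_1),m(-X_1))$.*

PROOF. We exhibit regular families whose curves match at the common endpoints, and apply Lemma 4.2 backward from time $3$.

STEP 1. On $[2,3]$, take

$$X^u_t:=u,\qquad Y^{1,u}_t:=E_tU'(u+H^1),\qquad Y^{2,u}_t:=E_tU'(-u+H^2).$$

Here $\pi=\lambda=0$. The control $\nu$ is bounded because, given $\mathcal F_2$, the endowments are uniformly Lipschitz functions of $G$. Properties (R2) and (R3) follow from Lemma 4.1(i). By (2.5), the solution lies on the curve at time $3$.

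By Lemma 4.1(iii) and (4.6), the curve at time $2$ is, on $F$, the one in (4.7) with $n=0$. On $F^c$, it is $\{(u,m(u),m(-u)):u\in\mathbb R\}$. On $F^c$ we use this time-independent family in every round. The remaining steps define the families on $F$.

STEP 2. On the first half of round $n$, take

$$X^u_t:=x_n(u),\qquad Y^{1,u}_t:=z_n(u)\,m\big(u+\psi(u)E_t\zeta_n\big),\qquad Y^{2,u}_t:=z_n(u)\,m\big(-u-\psi(u)E_t\zeta_n\big).$$

Since $m$ is affine on $[-1,1]$, each $Y^{i,u}$ is a martingale driven by $W$. Thus (R1) holds with $\pi=\lambda=0$. Properties (R2) and (R3) follow from (4.5) and the bounds on $x_n$, $z_n$ and $m$.

STEP 3. On the second half, let $M_t:=E_t\xi_n$ and $V_t:=E_t\xi_n^2-M_t^2$. For a normal variable with mean $w$ and variance $r\le1$, the variance of its sine is

$$\tfrac12(1-e^{-r})(1+e^{-r}\cos2w)\le v.$$

Hence $0\le V_t\le v$. With $\rho:=a_n\chi(u)$, take

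$$X^u_t:=x_n(\Theta_n^{-1}(u))+b_n\Big(\rho v-M_t-\frac{\rho V_t}{1+\rho M_t}\Big),$$

$$(Y^{1,u}_t,Y^{2,u}_t):=z_n(\Theta_n^{-1}(u))\,(1+\rho M_t)\,\big(m(u),m(-u)\big).$$

This family starts on the final curve of Step 2, after the change of label $u\mapsto\Theta_n(u)$. By (4.4), it ends on the curve in (4.7) with index $n-1$.

The processes $M$ and $V$ are driven by $B$, with bounded integrands. Each $Y^{i,u}X^u$ is a martingale, because

$$(1+\rho M_t)M_t+\rho V_t=E_t[\xi_n+\rho\xi_n^2].$$

This proves (R1). Of (R2) and (R3), only the lower bound on the slope of $X^u$ needs an argument. We have

$$\partial_uX^u_t=(x_n\circ\Theta_n^{-1})'(u)+c_n\theta\chi'(u),\qquad\theta:=1-\frac{V_t}{v(1+\rho M_t)^2}\in[-8a_n,1].$$

Recall that $8a_nc_n=c_{n+1}/3$. On $[-1,1]$, the slope is at least $\frac23c_{n+1}-\frac13c_{n+1}$. Elsewhere it equals $1-(1-\bar c_n-c_n\theta)\chi'$, which is at least $\bar c_n+c_n\theta\ge\frac23c_{n+1}$. The family is therefore regular.

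Lemma 4.2 now gives (4.7), and the changes of label give (4.8). The statement on $F^c$ holds at every $s_n$, and hence at time $1$ by continuity. $\square$

PROOF OF THEOREM 3.1. By Lemma 2.1, it suffices to derive a contradiction from the existence of $(X,Y)$.

STEP 1. The map $u\mapsto m(-u)/m(u)$ is a homeomorphism from $\mathbb R$ onto $(0,\infty)$, and $Y^2/Y^1$ is continuous and positive. By (4.7), $u_n^*$ converges on $F$ to a finite limit $u^*$. Put $u^*:=X_1$ on $F^c$. Then

$$(Y^1_1,Y^2_1)=(m(u^*),m(-u^*)),\qquad X_1=u^*-\chi(u^*)\mathbf 1_F.$$

STEP 2. We show that $u^*=0$. By (2.5), $E[(Y^2_1-Y^1_1)X_1]=0$. Since $u-\chi(u)$ is nondecreasing and vanishes at $0$, the integrand is positive wherever $X_1\ne0$. Thus $X_1=0$. Consequently $u^*=0$ on $F^c$, and $|u^*|\le2$ on $F$.

By Lemma 4.1(ii), $Y^1_1+Y^2_1=2m_0$. The martingale $Y^1+Y^2$ is therefore constant on $[0,1]$, and (2.4) gives $\lambda=0$ there. So $L:=(Y^2-Y^1)/2$ is, on $[0,1]$, a bounded martingale driven by $W$, with $L_1=u^*$.

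The martingale $P(F^c|\mathcal F_t)$ is driven by $B$. Hence $L_t^2\,P(F^c|\mathcal F_t)$ is a bounded nonnegative submartingale, and it vanishes at time $1$. As $P(F^c|\mathcal F_t)>0$ for $t<1$, we get $L\equiv0$ on $[0,1]$, so that $u^*=0$.

STEP 3. On $F$, (4.8) gives $\psi(u_n^*)\zeta_n\to0$, while $\psi(u_n^*)\to\psi(0)>0$. Thus $\zeta_n\to0$ with probability at least $1/2$. This is impossible, since the $\zeta_n$ are independent, identically distributed and nondegenerate. $\square$

**5. Proof of Theorem 3.2.** Equilibria exist when traded and untraded shocks arrive in turn. They do not transfer directly to our market, where the two kinds of shock arrive together. We compare the two models through a value function, mollified as in Krylov [15]. Notation from Section 4 is not retained.

Fix $T'<T$ and divide $[0,T']$ into $r$ equal cells. Let $y_t\in\mathbb R^{2r}$ list the increments of $B$ and $W$ over these cells, as accumulated up to time $t$. During each cell, $dy=e_B\,dB+e_W\,dW$ for two coordinate vectors $e_B,e_W$. After $T'$, the process $y$ is constant.

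We first consider endowments $\Phi(y_{T'})$, with $\Phi$ Lipschitz and $|\Phi^i|\le\|H^i\|_\infty$. As $T'$, $r$ and $\Phi$ vary, these approximate $H$ in probability. Let $K$ be the constant of Lemma 2.2 for this bound.

5.1. *Equilibrium with alternating shocks.* Let $N$ be a multiple of $r$, $h:=T'/N$ and $t_k:=kh$.

LEMMA 5.1. *On a Brownian space with horizon $2N$, there exist a process $y$ starting at $0$ and a solution of* (2.4)–(2.5) *with endowments $\Phi(y_{2N})$, such that for $0\le k<N$:*

(i) *on $[2k,2k+1]$, $\nu=0$ and $dy=\beta e_B\,dB$;*

(ii) *on $[2k+1,2k+2]$, $\pi=\lambda=0$ and $dy=\beta e_W\,dW$.*

*Here $e_B,e_W$ belong to the cell containing $[t_k,t_{k+1}]$. On each unit interval, $\int\beta^2dt$ has conditional mean $h$ given the past, and second moment at most $Ch^2$.*

PROOF. Let $\xi_k$ be the sign of the increment of $B$ over $[2k,2k+1]$, and $\zeta_k$ the sign of the increment of $W$ over $[2k+1,2k+2]$. Let $y$ be the martingale closed by $\sqrt h\sum_k(\xi_ke_B+\zeta_ke_W)$. The assertions on $\beta$ follow from Itô's isometry and the Burkholder–Davis–Gundy inequality.

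Consider the finite tree generated by these signs. At each node preceding a sign $\xi$, agent $i$ chooses $\alpha^i\in[-M,M]$ and gains $\alpha^i(\xi+\theta)$. An auctioneer chooses $\theta\in[-1,1]$ at each such node so as to minimize $\theta\sum_i\alpha^i$. This concave game has a Nash equilibrium, by Kakutani's theorem.

If $\sum_i\alpha^i>0$ at a node, then $\theta=-1$ and every agent chooses $-M$, a contradiction. The opposite sign is excluded in the same way, so markets clear.

Each $U_i$ is bounded above, and each agent does at least as well as without trade. Terminal wealth is therefore bounded below independently of $M$ and, by market clearing, also above. Wealth at a node is a convex combination of its successors, so the $\alpha^i$ are bounded independently of $M$. For large $M$, the constraints are slack.

The first-order conditions now provide $Y^i_{2N}\in\partial U_i(X^i_{2N}+\Phi^i(y_{2N}))$ such that, with $Y^i_t:=E_tY^i_{2N}$,

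$$Y^i_{2k+1}=Y^i_{2k}(1-\theta\xi_k).$$

In particular, $|\theta|<1$. Set $X^i_t:=E_t[Y^i_{2N}X^i_{2N}]/Y^i_t$. On $[2k,2k+1]$,

$$Y^i_t=Y^i_{2k}(1-\theta E_t\xi_k),\qquad X^i_t=X^i_{2k}+\alpha^i\Big(\theta+\frac{E_t\xi_k-\theta}{1-\theta E_t\xi_k}\Big).$$

On $[2k+1,2k+2]$, $X$ is constant and $Y$ is driven by $W$. This gives (2.4), (2.5), (i) and (ii). $\square$

5.2. *An auxiliary control problem.* Return to the original space, and consider the state $Z:=(X,\ell,y)$ governed by (2.4). For a given control, its increments do not depend on its starting point. For $z=(x,\ell,y)$, define

$$g(z):=1\wedge\sum_i|J_i(\ell^i)-x^i-\Phi^i(y)|,\qquad d(z):=1\wedge(D(x,\ell)-K-2)^+,$$

$$w(t,z):=\inf_\kappa E\Big[g(Z_T)+\sup_{t\le s\le T}d(Z_s)\Big],\qquad Z_t=z.$$

The infimum is over bounded controls with $\sum_i\pi_i=0$, predictable for the increments of $(B,W)$ after $t$. The function $w$ is bounded, and Lipschitz in $z$ uniformly in $t$.

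LEMMA 5.2. *We have $\inf_\ell w(0,(0,\ell,0))=0$.*

PROOF.

STEP 1. Use a constant control on $[t,t']$, and then nearly optimal controls chosen according to a finite partition of the values of $Z_{t'}$. Since $w$ and the costs are bounded and Lipschitz, this gives

$$w(t,z)\le E\Big[w(t',Z_{t'})+\sup_{t\le s\le t'}d(Z_s)\Big].\tag{5.1}$$

If $D\le K+1$ at $z$, the last term contributes $O((t'-t)^2)$, uniformly over bounded sets of controls.

For the zero control, that term can be omitted, because $d(Z_s)$ is constant on $[t,t']$. Thus $w(t,z)\le w(t',z)+C\sqrt{t'-t}$. It follows that $w_+(t,z):=\lim_{s\downarrow t}w(s,z)$ exists for $t<T$, and that

$$w\le w_+,\qquad w_+(T',\cdot)\le g+d.\tag{5.2}$$

Let $\bar w$ be the convolution of $w_+$ in $z$ with a smooth probability density supported in the ball of radius $\delta$. Then $|\bar w-w_+|\le C\delta$, and the $z$-derivatives of $\bar w$ up to order three are bounded by a constant $C_\delta$. We take $\delta$ so small that $D\le K+1$ within distance $\delta$ of the set $\mathcal K:=\{z:D(x,\ell)\le K\}$.

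STEP 2. Let $\partial^2_e$ denote the second derivative along the vector $e$, and let $\mathbf 1:=(1,\dots,1)\in\mathbb R^I$. Define

$$\mathcal L^B(\beta,\pi,\lambda):=\tfrac12\partial^2_{(\pi,-\lambda\mathbf 1,\beta e_B)}+\lambda\,\pi\cdot\nabla_x-\tfrac12\lambda^2\sum_i\partial_{\ell^i},$$

$$\mathcal L^W(\beta,\nu):=\tfrac12\partial^2_{(0,-\nu,\beta e_W)}-\tfrac12\sum_i\nu_i^2\,\partial_{\ell^i}.$$

Both are quadratic forms in their arguments. Taking right limits in (5.1), mollifying and applying Itô's formula, we obtain on $\mathcal K$

$$\bar w(t_k,\cdot)\le\bar w(t_{k+1},\cdot)+h\big[\mathcal L^B(1,\pi,\lambda)+\mathcal L^W(1,\nu)\big]\bar w(t_{k+1},\cdot)+O(h^{3/2}).\tag{5.3}$$

For fixed $\delta$, the error is uniform in $k$, on $\mathcal K$, and over bounded sets of constant controls.

Next, fix $a>0$ and apply (5.1) on $[t+s,t+2s]$ with the control $\sqrt{a/s}\,\kappa$. By scaling, $(X,\ell)$ moves as it does under $\kappa$ during time $a$, while $y$ moves by $O(\sqrt s)$. Let $s\downarrow0$, mollify, divide by $a$, and let $a\downarrow0$. We find

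$$\mathcal L^B(0,\pi,\lambda)\bar w\ge0,\qquad\mathcal L^W(0,\nu)\bar w\ge0\qquad\text{on }[0,T']\times\mathcal K.\tag{5.4}$$

STEP 3. Fix $\eta>0$. On $\mathcal K$, and always with $\sum_i\pi_i=0$, set

$$A^B_k:=\inf_{\pi,\lambda}\big\{\mathcal L^B(1,\pi,\lambda)\bar w(t_{k+1},\cdot)+\eta(|\pi|^2+\lambda^2)\big\},$$

$$A^W_k:=\inf_\nu\big\{\mathcal L^W(1,\nu)\bar w(t_{k+1},\cdot)+\eta|\nu|^2\big\}.$$

By (5.4), both infima are attained in a ball whose radius depends only on $\delta$ and $\eta$. Hence $A^B_k$ and $A^W_k$ are bounded and Lipschitz on $\mathcal K$, uniformly in $k$ and $N$. Inserting the minimizers in (5.3) gives

$$\bar w(t_k,\cdot)\le\bar w(t_{k+1},\cdot)+h(A^B_k+A^W_k)+C_{\delta,\eta}h^{3/2}.\tag{5.5}$$

By homogeneity, and by (5.4) when $\beta=0$, we also have

$$\mathcal L^B(\beta,\pi,\lambda)\bar w(t_{k+1},\cdot)\ge\beta^2A^B_k-\eta(|\pi|^2+\lambda^2),\qquad\mathcal L^W(\beta,\nu)\bar w(t_{k+1},\cdot)\ge\beta^2A^W_k-\eta|\nu|^2.\tag{5.6}$$

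STEP 4. Now let $Z$ be the process of Lemma 5.1, and put $\epsilon_k:=E\int_{2k}^{2k+2}|\kappa|^2dt$. By Lemma 2.2, $Z$ stays in $\mathcal K$ and $\sum_k\epsilon_k\le K$. The drift of $Z$ is bounded by $C|\kappa|^2$. Doob's inequality and the bound $1\wedge x^2\le|x|$ therefore give

$$E\Big[1\wedge\sup_{2k\le s\le2k+2}|Z_s-Z_{2k}|^2\Big]\le C(\epsilon_k+h).$$

Apply Itô's formula to $\bar w(t_{k+1},Z_s)$ on $[2k,2k+2]$ and use (5.6). Replace the arguments of $A^B_k$ and $A^W_k$ by $Z_{2k}$. By the Cauchy–Schwarz inequality, the resulting error is at most $C_{\delta,\eta}h\sqrt{\epsilon_k+h}$. Together with (5.5), this yields

$$E\bar w(t_k,Z_{2k})\le E\bar w(t_{k+1},Z_{2k+2})+\eta\epsilon_k+C_{\delta,\eta}h\sqrt{\epsilon_k+h}.$$

Sum over $k$. Since $g(Z_{2N})=d(Z_{2N})=0$, (5.2) gives

$$w(0,Z_0)\le C\delta+\eta K+C_{\delta,\eta}\sqrt h.$$

The point $Z_0$ has the form $(0,\ell,0)$. We conclude by choosing $\delta$ and $\eta$ small, and then $N$ large. $\square$

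PROOF OF THEOREM 3.2. Let $\varepsilon\in(0,1)$. By Lemma 5.2, some bounded control, started from a point $(0,\ell,0)$, has expected cost at most $\varepsilon$. Switch it off when $D(X,\ell)$ first reaches $K+3$. This happens with probability at most $\varepsilon$. For the resulting process, define

$$\hat H^i:=J_i(\ell^i_T)-X^i_T.$$

Then $|\hat H^i|\le K+3$ and $E[1\wedge\sum_i|\hat H^i-\Phi^i(y_{T'})|]\le2\varepsilon$. By Lemma 2.1, the control gives an equilibrium for the endowments $\hat H$. Letting $\varepsilon\to0$ and $\Phi(y_{T'})\to H$ produces the sequence $H_n$ and proves (i).

For (ii), let $(X,Y)$ be the solution associated with $H_n$. The argument of Lemma 2.1 gives

$$V_i(\lambda^n)\le EU_i(X^i_T+H^i_n)+E\big[Y^i_T|H^i-H^i_n|\big].$$

By (2.1) and the uniform bound on $H_n$,

$$|U_i(X^i_T+H^i_n)-U_i(X^i_T+H^i)|\le CY^i_T|H^i-H^i_n|.$$

Lemma 2.2 bounds $Y^i_0$ and the BMO norm of $\int(\lambda\,dB+\nu_i\,dW)$ uniformly in $n$. By the reverse Hölder inequality ([14], Theorem 3.1), a uniform BMO bound on continuous martingales gives a uniform $L^q$ bound on their stochastic exponentials, for some $q>1$. Hence $E[Y^i_T|H^i-H^i_n|]\to0$, which proves (ii). $\square$

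**6. Construction of the utility function.**

PROOF OF LEMMA 4.1.

STEP 1. Choose a smooth function $\varrho$ with $0\le\varrho\le\gamma$, positive exactly on $(-4,4)$ and equal to $\gamma$ on $[-2,2]$. Near $\pm4$, take it proportional to the density of $4\tanh W_1$. Let $A:=\int\varrho$ and $\mu:=\varrho/A$. By the choice of the tails, the increasing map which sends the standard normal law to $\mu$ is Lipschitz.

Let $k$ solve $k'+\gamma k=\varrho$ with $k(0)=1$. Then $k=1$ on $[-2,2]$. The function $e^{\gamma u}k(u)$ is nondecreasing and equals a constant $K_\pm$ for $\pm u\ge4$, where

$$e^{-4\gamma}\le K_-<K_+\le e^{4\gamma}.$$

Set $m_*(u):=\int_u^\infty k$ and $m_0:=m_*(0)$. Define a continuous function $\Gamma$ by $\Gamma(\infty)=0$ and

$$-\Gamma'(x)=\frac{AK_\pm}{K_+-K_-}\,e^{-\gamma x}\qquad\text{for }\pm x>0.$$

Then $\log\Gamma(x)+\gamma x$ is bounded, $\gamma e^{-8\gamma}\le-\Gamma'/\Gamma\le\gamma$, and

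$$\Gamma''+\gamma\Gamma'=-A\delta_0,\qquad\Gamma*\mu=m_*.\tag{6.1}$$

For the last identity, note that $-\Gamma'*\mu$ solves the same equation as $k$ and agrees with it on $[4,\infty)$.

Choose $\eta>0$ with $6\eta\le\frac12\min_{[-3,3]}\varrho$. We use the norms $\|g\|_{C^j}:=\max_{i\le j}\|g^{(i)}\|_\infty$. If $g$ is supported in $[-3,3]$ and $\|g\|_{C^2}\le3\eta$, then

$$\mu_g:=\mu-(g''+\gamma g')/A$$

is a probability density with $\mu_g\ge\mu/2$. Its distribution function agrees with that of $\mu$ outside $[-3,3]$. The increasing maps which send the standard normal law to these densities therefore have a common Lipschitz constant. By (6.1),

$$\Gamma*\mu_g=m_*+g.\tag{6.2}$$

STEP 2. It remains to smooth $\Gamma$. We use a differential operator of infinite order, as in Dixmier and Malliavin [4].

Let $\phi$ be the law of $\sum_{j\ge1}\varepsilon_jL_j$, where the $L_j$ are independent with density $\frac12e^{-|x|}$, and $0<\varepsilon_j\le\varepsilon_02^{-j}$ with $\varepsilon_0\le1$. Let $\vartheta$ be a smooth function supported in $[-3,3]$ and equal to $1$ on $[-2,2]$. For $f\in\mathfrak F$, put

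$$\tilde f:=f+\vartheta\,(m_*-m_**\phi).$$

Each derivative of $m_*$ is $O(e^{|u|})$, and $\int e^{|x|}d\phi$ is bounded independently of $(\varepsilon_j)$. Hence $\|\tilde f\|_{C^j}\le M_j$, with constants $M_j$ which depend neither on $f$ nor on $(\varepsilon_j)$.

Fix $\varepsilon_0$ so small that $\|\tilde f\|_{C^2}\le2\eta$ for all such sequences. Then choose the $\varepsilon_j$ so that, in addition,

$$\varepsilon_j^2\,2^jM_{2j+2}\le\eta2^{-j}.$$

The functions $g_n:=\prod_{j\le n}(1-\varepsilon_j^2\partial^2)\tilde f$ satisfy $\|g_n-g_{n-1}\|_{C^2}\le\eta2^{-n}$. They converge in $C^2$ to a function $g_f$, supported in $[-3,3]$ and measurable in $f$, with $\|g_f\|_{C^2}\le3\eta$. Convolution with the law of $\varepsilon_jL_j$ inverts $1-\varepsilon_j^2\partial^2$. Passing to the limit gives $\phi*g_f=\tilde f$.

STEP 3. Define

$$U':=\Gamma*\phi,\qquad m:=m_**\phi+\vartheta\,(m_*-m_**\phi),$$

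and let $N_f$ be the increasing map which sends the standard normal law to $\mu_{g_f}$.

Each convolution factor of $\phi$ adds two derivatives, so $U$ is $C^\infty$. The bounds on $\Gamma$ pass to $U'$, which gives (i). On $[-2,2]$ we have $m=m_*$, which gives (ii). Finally, (6.2) yields

$$U'*\mu_{g_f}=\phi*(m_*+g_f)=m_**\phi+\tilde f=m+f,$$

which is (iii). $\square$
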